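\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathfrak d}
\newcommand{\hh}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\Sym}{Sym}
\begin{document}

\title{Prescribing and counting the embedded eigenvalues\\ of a locally perturbed strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe all point spectra of planar acoustic waveguides that are straight
outside a bounded set and for which the local embedding $H^1\subset L^2$ is
compact. Every sequence of positive numbers without finite accumulation points,
taken with arbitrary finite multiplicities, is the entire point spectrum of the
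Neumann Laplacian in a strip with thin box-shaped grooves and a slightly deformed
wall. For the Dirichlet problem the number of eigenvalues below $\lambda$ is
always $O(\lambda)$, and we prove that no better bound holds in the plane: for
any function $\omega\to\infty$, a perturbation inside a low box produces at least
$\lambda/\omega(\lambda)$ embedded eigenvalues below $\lambda$ for all large
$\lambda$. No symmetry of the waveguide is used. The main tool is a corner point
with an irrational angle, near which any finite set of trapped modes can be
controlled independently.

\medskip
Keywords: acoustic waveguide, quantum waveguide, embedded eigenvalues, inverse
spectral problem, Weyl bound, enforced stability

\medskip
MSC: 35P05, 35P20, 35J05, 47A75.
\end{abstract}

\section{Introduction}

\subsection{Formulation of problems}

Let $\Pi=\R\times(0,1)$. A \emph{waveguide} is a connected open set
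$\Omega\subset\R^2$ which coincides with $\Pi$ outside a bounded set. We study
the equation
\begin{equation}\label{helm}
-\Delta u(x)=\lambda u(x),\qquad x=(x_1,x_2)\in\Omega,
\end{equation}
with the Neumann condition (an \emph{acoustic} waveguide) or the Dirichlet
condition (a \emph{quantum} waveguide). As usual, these problems mean the identity
$(\nabla u,\nabla v)_\Omega=\lambda(u,v)_\Omega$ in $H^1(\Omega)$ and in
$H^1_0(\Omega)$, respectively. Put $\Omega(L)=\{x\in\Omega:|x_1|<L\}$. An acoustic
waveguide is always required to have the \emph{Rellich property}: the embedding
$H^1(\Omega(L))\subset L^2(\Omega(L))$ is compact for large $L$.

The continuous spectrum is $[0,\infty)$ in the acoustic case and $[\pi^2,\infty)$
in the quantum case. The numbers $\pi^2n^2$ are called thresholds, and
eigenfunctions are called trapped modes. We write $m_\Omega(\lambda)$ for the
dimension of the eigenspace, and $N_\Omega(\lambda)$ for the number of eigenvalues
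not exceeding $\lambda$, counted with multiplicity.

We ask which sets can be the point spectrum of a waveguide, and how many trapped
modes a waveguide can have. Theorem~\ref{thmN} answers the first question
completely for the Neumann problem. The eigenvalues must be positive, have finite
multiplicities and have no finite accumulation point, and \emph{there is no other
restriction}. In particular, $N_\Omega$ may grow at any rate. For the Dirichlet
problem there is a further restriction, the Weyl bound
$N_\Omega(\lambda)=O(\lambda)$. Theorem~\ref{thmD} shows that $\lambda$ cannot be
replaced in this bound by any function which is $o(\lambda)$.

\subsection{Prescribed spectra}

Colin de Verdi\`ere \cite{CdV87} showed how to prescribe finitely many eigenvalues
of a Laplacian. Hempel, Seco and Simon \cite{HSS} prescribed the essential Neumann
spectrum of a bounded domain, and a bounded part of the discrete spectrum was
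added in \cite{HKP}. For waveguides, Cardone and Khrabustovskyi \cite{CK} used
small resonators to realize any finite set of simple eigenvalues \emph{below} the
continuous spectrum. The eigenvalues prescribed in these works are isolated, so a
small perturbation only shifts them.

\subsection{Embedded eigenvalues}

An embedded eigenvalue behaves differently. A trapped mode must radiate into none
of the propagating waves, whose number is of order $\sqrt\lambda$, and a small
perturbation usually turns it into a complex resonance \cite{APV}. The classical
examples are protected by a reflection symmetry, see \cite{ELV,DP} and the survey
\cite{LM}. Nazarov's method of enforced stability \cite{Na11,Na13} dispenses with
symmetry by tuning several shape parameters. Cardone, Durante and Nazarov
\cite{CDN} applied it to a strip with a low box. They tuned the length of the box
to obtain exactly one eigenvalue in $(0,\pi^2)$, situated near $\pi^2$, and
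pointed out the growing number of conditions at higher thresholds. Another
construction without symmetry, in the range of one propagating mode, is given in
\cite{CP}.

The Weyl upper bound for embedded eigenvalues is due to Christiansen and Zworski
\cite{CZ} and Parnovski \cite{Pa}. It is optimal among manifolds with cylindrical
ends. The examples with infinitely many eigenvalues in \cite{Wi,CZ,Pa} rest on a
rotational symmetry, which a planar strip does not have. In most other examples the
total number of eigenvalues is not known. Christiansen and Datchev \cite{CD} survey
this question and give a surface for which the number is finite and nonzero.

Several ideas used below come from earlier work. The principle of restoring an
eigenvalue by a compensating deformation is Nazarov's. The transversality behind it
is a version of the strong Arnold hypothesis \cite{CdV88}; for generic independence
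of squares of eigenfunctions see \cite{PS}. Cancellation of radiation between
several resonators goes back to Friedrich and Wintgen \cite{FW}. Thin resonant
channels are used for waveguide design in \cite{CHN}, and an infinite succession of
small windows appears in \cite{KL}. The new ingredients are the unconditional
transversality supplied by a corner (Lemma~\ref{corner}) and the two constructions
in Propositions~\ref{grooves} and \ref{cavity}.

\subsection{Architecture of the paper}

Section~\ref{s2} reduces the search for trapped modes to a problem for bilinear
forms on a fixed space. In Section~\ref{s3} we show that an irrational corner
allows us to correct any sufficiently small error in these forms, at finitely many
values of $\lambda$ at once. It is then enough to construct trapped modes in a
model problem and to approximate the model by a domain. Section~\ref{s4} describes
the models and states the main theorems. The acoustic approximation is justified in
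Section~\ref{s5}. In Section~\ref{s6} we remove all unwanted eigenvalues and finish
the acoustic case. The quantum case is treated in Section~\ref{s7}, and
Section~\ref{s8} lists what remains open.

\section{A criterion for trapped modes}\label{s2}

\subsection{Reduction to a bounded domain}

All functions are real. Fix $L$ so that $\Omega$ is straight for $|x_1|>L-1$. In
the Neumann case let $H=H^1(\Omega(L))$. In the Dirichlet case let $H$ be the
closure in $H^1(\Omega(L))$ of the restrictions of functions in
$C_c^\infty(\Omega)$. In both cases $H$ is compactly embedded in $L^2(\Omega(L))$.
Let $u_n^\pm$ be the coefficients of $u(\pm L,\cdot)$ in the orthonormal basis of
cosines ($n\ge0$) or sines ($n\ge1$), respectively. Put
$\kappa_n(\lambda)=\max(\pi^2n^2-\lambda,0)^{1/2}$ and
\begin{equation}\label{form}
a_\lambda(u,v)=\int_{\Omega(L)}(\nabla u\cdot\nabla v-\lambda uv)\,dx
+\sum_{\pm,n}\kappa_n(\lambda)u_n^\pm v_n^\pm .
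\end{equation}
This bounded form is the sum of a coercive form and a compact one, and it depends
continuously on $\lambda$ in norm. The subspace
\[
H_\lambda=\{u\in H:\ u_n^\pm=0\text{ whenever }\pi^2n^2\le\lambda\}
\]
has a finite codimension $K(\lambda)$. In the Neumann case $K(\lambda)\ge2$, and in
the Dirichlet case $K(\lambda)=2\lfloor\sqrt\lambda/\pi\rfloor$. For a bounded
symmetric form $a$ on $H$ we define
\[
U_\lambda(a)=\{u\in H_\lambda:\ a(u,\cdot)=0\text{ on }H\},\qquad
V_\lambda(a)=\{v\in H:\ a(\cdot,v)=0\text{ on }H_\lambda\}.
\]
If $a$ is coercive plus compact, then $u\mapsto a(u,\cdot)$ is a Fredholm operator
$H_\lambda\to H^*$ of index $-K(\lambda)$. Its range is the annihilator of
$V_\lambda(a)$, and
\begin{equation}\label{index}
U_\lambda(a)\subset V_\lambda(a),\qquad
\dim V_\lambda(a)=\dim U_\lambda(a)+K(\lambda).
\end{equation}
The next statement is standard.

\begin{proposition}\label{criterion}
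Restriction to $\Omega(L)$ identifies the eigenspace at $\lambda$ with
$U_\lambda(a_\lambda)$. All eigenvalues are positive, and $N_\Omega(\lambda)$ is at
most the number of eigenvalues $\le\lambda$ of the form $\int|\nabla u|^2$ on $H$.
\end{proposition}

\begin{proof}
In the outlets a square integrable solution is a series in the decaying waves,
those with $\pi^2n^2>\lambda$. This gives the first assertion. Zero is not an
eigenvalue since $\Omega$ has infinite area. The eigenvalues $\sigma_i(\lambda)$ of
$a_\lambda$ relative to $L^2(\Omega(L))$ are strictly decreasing in $\lambda$, so
each vanishes at most once. At least $m_\Omega(\lambda)$ of them vanish at
$\lambda$. Hence $N_\Omega(\lambda)\le\#\{i:\sigma_i(\lambda)\le0\}$, and it remains
to drop the nonnegative sum in \eqref{form}.
\end{proof}

\subsection{Deformations near a corner}

We call $\Omega$ \emph{admissible} if it has the following properties. Near the
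origin $O$ it is the sector $0<\theta<\pi/\nu$ with $\nu$ \emph{irrational}. For
some $r>0$, its part over $0<x_1<r$ is the rectangle $(0,r)\times(0,1)$. In the
Neumann case its boundary is Lipschitz. Our starting domain $\Omega_*$ is $\Pi$
with an arbitrarily small triangle attached below the wall, on the left of $O$ and
with a vertex at $O$. For all but countably many slopes of the triangle,
$\Omega_*$ is admissible.

For small $h\in C_c^\infty(0,r)$ let $\Omega^h$ be the image of $\Omega$ under
$x\mapsto(x_1,x_2-h(x_1)(1-x_2))$. It is again admissible, with a smaller $r$. This
change of variables turns the form \eqref{form} of $\Omega^h$ into a form
$a_\lambda+q_\lambda(h)$ on $H$. Here $q_\lambda(h)$ is smooth in
$(\lambda,h)\in\R\times C^1$ and $q_\lambda(0)=0$. Suppose that $u,v$ satisfy
\eqref{helm} and the wall conditions in $(0,r)\times(0,1)$. Integration by parts
gives Hadamard's formula
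\begin{equation}\label{had}
\frac{d}{dt}q_\lambda(th)(u,v)\Big|_{t=0}
=\int_0^r h(x_1)\,\mathcal D_\lambda(u,v)(x_1,0)\,dx_1 ,
\end{equation}
where $\mathcal D_\lambda(u,v)=\partial_1u\,\partial_1v-\lambda uv$ in the Neumann
case and $\mathcal D_\lambda(u,v)=-\partial_2u\,\partial_2v$ in the Dirichlet case.

\subsection{Local modifications and models}\label{local}

Let $D=\{|x-p|<\rho,\ x_2>0\}\subset\Omega(L-1)$ be a half-disc whose diameter lies
on the wall $x_2=0$, away from $[0,r]$. Let $\Gamma$ be its arc. Half-discs are
always taken so small that all spectral parameters under discussion lie below the
first eigenvalue of $D$, with the Dirichlet condition on $\Gamma$ and the wall
condition on the diameter. We denote by $Ef$ the solution of \eqref{helm} in $D$
which has the trace $f$ on $\Gamma$ and satisfies the wall condition.

Let $X\supset D$ be obtained by attaching a structure to the middle part of the
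diameter. Suppose that $\lambda$ is not an eigenvalue of $X$, with the Dirichlet
condition on $\Gamma$. The Dirichlet-to-Neumann form is
\[
\Lambda^X_\lambda(f,f)=\int_X(|\nabla u|^2-\lambda u^2)\,dx,
\]
where $u$ is the solution in $X$ with trace $f$. Forms and functionals of the trace
on $\Gamma$ are regarded as forms and functionals on $H$. Eliminating the unknowns
inside $X$ and inside $D$, we see that the eigenspace of the waveguide with $X$
attached and with the deformation $h$ is isomorphic to
\begin{equation}\label{modified}
U_\lambda\big(a_\lambda+\Lambda_\lambda^X-\Lambda_\lambda^D+q_\lambda(h)\big).
\end{equation}
For several disjoint half-discs the terms $\Lambda^X_\lambda-\Lambda^D_\lambda$ are
added.

A \emph{model at $\lambda$} is a form $a=a_\lambda+b$, where $b$ is symmetric, has
finite rank, and depends only on the traces on the arcs of finitely many disjoint
half-discs. Elements of $V_\lambda(a)$ satisfy \eqref{helm} off these arcs, together
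with the wall conditions. Such an element is determined by its restriction to any
neighbourhood of $O$. Indeed, if it vanishes there, it vanishes outside the
half-discs by analyticity, hence on the arcs, and hence inside.

\section{Enforced stability of several eigenvalues}\label{s3}

\subsection{Products of solutions near the corner}

\begin{lemma}\label{corner}
Let $a^1,\dots,a^s$ be models at distinct positive numbers
$\lambda_1,\dots,\lambda_s$ in an admissible waveguide, and let
$V_i=V_{\lambda_i}(a^i)$. For every small $r>0$, the forms \eqref{had} define a
surjection of $C_c^\infty(0,r)$ onto $\bigoplus_i\Sym(V_i)$, where $\Sym(V_i)$ is
the space of symmetric bilinear forms on $V_i$.
\end{lemma}

\begin{proof}
Otherwise there are bases $(v^i_a)_a$ of $V_i$ and symmetric matrices $c^i$, not
all zero, such that
\begin{equation}\label{rel}
\sum_i\sum_{a,b}c^i_{ab}\,\mathcal D_{\lambda_i}(v^i_a,v^i_b)(\rho,0)=0,
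\qquad 0<\rho<r.
\end{equation}
Put $k_i=\sqrt{\lambda_i}$. Near $O$ each $v\in V_i$ has an expansion in polar
coordinates,
\[
v=\sum_{p\ge0}A_p(v)J_{\nu p}(k_i\rho)\cos\nu p\theta
\qquad\text{or}\qquad
v=\sum_{p\ge1}A_p(v)J_{\nu p}(k_i\rho)\sin\nu p\theta .
\]
The functionals $A_p$ separate the points of $V_i$. It therefore suffices to prove
that the symmetric arrays $B^i_{pq}=\sum_{a,b} c^i_{ab}A_p(v^i_a)A_q(v^i_b)$ vanish.

Let $\Psi=J_{\nu p}(k\rho)J_{\nu q}(k\rho)$. In the Dirichlet case the terms $p,q$
contribute $-\nu^2pq\,\rho^{-2}\Psi$ to $\mathcal D$. In the Neumann case Bessel's
equation shows that they contribute
$\frac12\rho^{-2}\big((\rho\partial_\rho)^2-\nu^2(p^2+q^2)\big)\Psi$. With $d=p+q$,
the product formula \cite[\S5.41]{Wa} reads
\[
\Psi=\sum_{n\ge0}\frac{(-1)^n\,\Gamma(\nu d+2n+1)\,(k\rho/2)^{\nu d+2n}}
{n!\,\Gamma(\nu d+n+1)\,\Gamma(\nu p+n+1)\,\Gamma(\nu q+n+1)} .
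\]
Since $\nu$ is irrational, the exponents $\nu d+2n$ are distinct for distinct pairs
$(d,n)$. So we may equate to zero each coefficient in the expansion of \eqref{rel}
as $\rho\to0$. Fix $d$ and put $z=n+1+\nu d/2$, $y=\nu(q-p)/2$. We obtain, for all
$n\ge0$,
\begin{equation}\label{coef}
\sum_i k_i^{\nu d}\lambda_i^n\sum_{p+q=d}B^i_{pq}\,W\,F(z,y)=0,\qquad
F(z,y)=\frac{\Gamma(z)^2}{\Gamma(z-y)\Gamma(z+y)} .
\end{equation}
Here $W=pq$ in the Dirichlet case and $W=4(z-1)^2-\nu^2d^2/2-2y^2$ in the Neumann
case.

By Stirling's series, $\ln F\sim-y^2/z+\sum_{j\ge2}R_j(y^2)z^{-j}$ as $z\to\infty$,
with polynomials $R_j$ of degree less than $j$. Hence
$F\sim\sum_{j\ge0}P_j(y^2)z^{-j}$, where $P_j$ has degree exactly $j$. In the
Neumann case the expansion of $z^{-2}WF$ has the same property, since its
coefficients are $4P_j-8P_{j-1}+(4-\nu^2d^2/2-2y^2)P_{j-2}$.

Suppose some $B^i_{pq}$ with $p+q=d$ is nonzero, and choose such an $i$ with the
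largest $\lambda_i$. By \eqref{coef}, the inner sum for this $i$ decays
exponentially in $n$. All coefficients of its expansion in $1/z$ therefore vanish.
Thus $\sum_{p+q=d}B^i_{pq}\,y^{2j}=0$ for all $j\ge0$, with the extra factor
$pq\neq0$ in the Dirichlet case. The number $y^2$ determines the unordered pair
$\{p,q\}$, and $B^i$ is symmetric. The Vandermonde determinant now shows that all
these $B^i_{pq}$ vanish, a contradiction.
\end{proof}

\subsection{Compensating deformations}

\begin{proposition}\label{stab}
In the setting of Lemma~\ref{corner} put $U_i=U_{\lambda_i}(a^i)$.

{\rm(i)} If bounded symmetric forms $b^i$ and numbers $\lambda_i'-\lambda_i$ are
small enough, there is $h\in C_c^\infty(0,r)$ with
\[
\dim U_{\lambda_i}\big(a^i+b^i+q_{\lambda_i'}(h)\big)=\dim U_i,\qquad i=1,\dots,s.
\]
The function $h$ lies in a fixed finite-dimensional space and tends to zero with
these data.

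{\rm(ii)} Let $\beta_i\in\Sym(V_i)$, and suppose that $\beta_i$ vanishes on
$U_i\times V_i$ for $i$ in a subset $I$. Then there is a smooth curve $h(t)$ in a
finite-dimensional subspace of $C_c^\infty(0,r)$, with $h(0)=0$, such that
$q_{\lambda_i}(h(t))=t\,\dot q_i+O(t^2)$, where $\dot q_i=\beta_i$ on
$V_i\times V_i$ for all $i$, and
$\dim U_{\lambda_i}(a^i+q_{\lambda_i}(h(t)))=\dim U_i$ for $i\in I$.
\end{proposition}

\begin{proof}
Consider one model $a$ and omit the index. Choose closed complements
\[
H_\lambda=U\oplus W,\qquad V=U\oplus V',\qquad H=V\oplus Y .
\]
The form $a$ induces an isomorphism $W\to Y^*$. Hence, for $a'$ near $a$ and
$u\in U$, there is a unique $Su\in u+W$ such that $a'(Su,\cdot)=0$ on $Y$. The
operator $S$ is analytic in $a'$ and is the inclusion for $a'=a$. We have
$U_\lambda(a')\subset SU$ and $H=SU\oplus V'\oplus Y$. Therefore
$\dim U_\lambda(a')=\dim U$ if and only if
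\[
\mathcal F(a'):=\big(a'(S\cdot,S\cdot),\ a'(S\cdot,\cdot)|_{U\times V'}\big)
\in\Sym(U)\oplus(U\otimes V')^*
\]
vanishes. Since $a=0$ on $U\times H$ and on $W\times V$, the derivative of
$\mathcal F$ at $a$ sends $b$ to $(b|_{U\times U},b|_{U\times V'})$. By
Lemma~\ref{corner}, the map $h\mapsto(\mathcal F_i(a^i+q_{\lambda_i}(h)))_i$,
restricted to a suitable finite-dimensional space, is a submersion at $0$. The
implicit function theorem gives (i).

For (ii), take $h_0$ whose forms \eqref{had} are the $\beta_i$, and add it to that
space. Then $h_0$ is tangent to the manifold $\{\mathcal F_i=0,\ i\in I\}$, and any
curve in this manifold with velocity $h_0$ has the required properties.
\end{proof}

\section{Detection of trapped modes}\label{s4}

\subsection{Models of rank one}

\begin{lemma}\label{rankone}
Let $a$ be a model at $\lambda$, and let $D$ be a half-disc disjoint from those
used in $a$. Let $e$ be a functional of the trace on $\Gamma$ which vanishes on
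$V_\lambda(a)$, so that $e=a(w,\cdot)$ for some $w\in H_\lambda$. If $c=e(w)\ne0$,
then
\[
U_\lambda(a-c^{-1}e\otimes e)=U_\lambda(a)\oplus\R w .
\]
Functionals with $c\neq0$ exist for every such $D$.
\end{lemma}

\begin{proof}
The space on the right lies in the one on the left, because $e$ vanishes on
$U_\lambda(a)$. A perturbation of rank one raises the dimension by at most one. The
functionals vanishing on $V_\lambda(a)$ form an infinite-dimensional space, and so
do the corresponding $w$. Since $a$ is positive definite on a subspace of finite
codimension, some $w$ has $c=a(w,w)>0$.
\end{proof}

\subsection{Realization of the models}

A \emph{groove} of width $w$ and depth $d$ is a box
$(p-w/2,p+w/2)\times(-d,0]$ attached to the wall $x_2=0$. Its upper side is its
\emph{mouth}. We identify points of the wall with their abscissas.

\begin{proposition}\label{grooves}
Consider the Neumann problem. Fix $\lambda>0$, a finite set $\E\subset(0,\lambda)$,
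a half-disc $D$, a bounded functional $e$ of the trace on $\Gamma$, and
$\gamma\in\R$. For every $\eta>0$ one can attach to $D$ finitely many grooves, of
total width less than $\eta$ and with depths within $\eta$ of
$\pi/(2\sqrt\lambda)$, so that the resulting domain $X$ satisfies
\[
\|\Lambda^X_\lambda-\Lambda^D_\lambda-\gamma\,e\otimes e\|<\eta,\qquad
\|\Lambda^X_{\lambda'}-\Lambda^D_{\lambda'}\|<\eta\quad(\lambda'\in\E).
\]
\end{proposition}

Grooves have no Dirichlet analogue of comparably small area. In the quantum case we
use a long thin rectangle and trap many of its modes at once. The Dirichlet
eigenvalues of a rectangle with horizontal side $\ell$ and vertical side $t$ are
$\pi^2(n^2/\ell^2+l^2/t^2)$, $n,l\ge1$. We call $n$ the longitudinal index.

\begin{proposition}\label{cavity}
Let $\Omega$ be an admissible quantum waveguide. Let $Z$ be a simply connected
polygon below the wall, disjoint from $\Omega$, whose boundary contains an interval
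$I$ of the straight wall away from $O$. Let $R$ be a rectangle with sides parallel
to the axes and $\overline R\subset Z$. Suppose that
\begin{itemize}
\item $\mu_1,\dots,\mu_N$ are distinct simple eigenvalues of $R$ which are neither
thresholds nor eigenvalues of $\Omega$, and their longitudinal indices satisfy
$n_j>K(\mu_j)$;
\item $\E$ is a finite set of eigenvalues of $\Omega$, none of which is an
eigenvalue of $R$.
\end{itemize}
Then one can add to $\Omega$ a polygonal open subset of $Z$, joined to $\Omega$
through windows in $I$, and make an arbitrarily small deformation $h$, so that the
new waveguide has the eigenvalues $\E$ and also eigenvalues
$\lambda_1',\dots,\lambda_N'$ arbitrarily close to $\mu_1,\dots,\mu_N$.
\end{proposition}

\subsection{The main results}

The two propositions and the following theorems are proved in
Sections~\ref{s5}--\ref{s7}.

\begin{theorem}\label{thmN}
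Let $0<\lambda_1<\lambda_2<\dots$ be a sequence which is finite or tends to
infinity. Let $m_j$ be positive integers and $\delta>0$. There is a simply
connected acoustic waveguide $\Omega$ with the Rellich property whose eigenvalues
are exactly the numbers $\lambda_j$, with multiplicities exactly $m_j$.

It coincides with $\Pi$ for $|x_1|>\delta$ and differs from $\Pi$ by a set of area
less than $\delta$. Its upper wall is straight. Its lower wall is a simple curve,
piecewise smooth outside every neighbourhood of one point. For a finite sequence
the whole wall is piecewise smooth and Lipschitz.

Conversely, the point spectrum of every acoustic waveguide with the Rellich
property is such a sequence, possibly empty.
\end{theorem}

\begin{theorem}\label{thmD}
Let $0<\delta\le1$, and consider the quantum waveguides which coincide with $\Pi$
outside the box $(-1,6)\times(-\delta,\delta)$.

{\rm(i)} All of them satisfy $N_\Omega(\lambda)\le C\lambda$ with an absolute
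constant $C$.

{\rm(ii)} For every positive function $\omega$ with $\omega(\lambda)\to\infty$ as
$\lambda\to\infty$, one of them has at least $\lambda/\omega(\lambda)$ eigenvalues
in $(\pi^2,\lambda]$ for all large $\lambda$.

{\rm(iii)} For every $\lambda\ge(12\pi/\delta)^2$, one of them, bounded by finitely
many smooth arcs, has at least $\delta\lambda/480$ eigenvalues in
$(\pi^2,\lambda]$.
\end{theorem}

\section{Justification of the model with grooves}\label{s5}

We prove Proposition~\ref{grooves}. Call a form \emph{attainable} in $D$ if it is a
norm limit of forms $\Lambda^X_\lambda$, along a sequence of domains $X$ for which
the total width of the grooves tends to $0$, the depths tend to
$\pi/(2\sqrt\lambda)$, and $\Lambda^X_{\lambda'}\to\Lambda^D_{\lambda'}$ for
$\lambda'\in\E$. The set of attainable forms is closed. We write
\[
\dd(u,v)=\int_D(\nabla u\cdot\nabla v-\lambda uv)\,dx,\qquad
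H_0=\{u\in H^1(D):u|_\Gamma=0\},\qquad e_z(f)=(Ef)(z),
\]
for $z$ on the diameter. The form $\dd$ is coercive on $H_0$.

\subsection{One groove}

We claim that $\Lambda_\lambda^D-\beta^{-1}e_p\otimes e_p$ is attainable for every
$\beta\ne0$, where $p$ is the centre of $D$. Attach one groove at $p$ and put
$k=\sqrt\lambda$. If $\cos kd\neq0$, separation of variables in the groove replaces
it by the boundary term
\[
-\tau\,\vartheta(u)^2+q_+(u),\qquad \tau=wk\tan kd,\qquad
q_+(u)=\sum_{n\ge1}\chi_n\tanh(\chi_nd)\,u_n^2 .
\]
Here $\vartheta(u)$ is the mean of $u$ over the mouth, $u_n$ are its orthonormal
cosine coefficients there, and $\chi_n=(\pi^2n^2/w^2-\lambda)^{1/2}$. Separation of
variables in the square $S_w$ of side $w$ above the mouth gives
\[
0\le q_+(u)\le\coth\pi\int_{S_w}|\nabla u|^2dx .
\]
Since $Ef$ is smooth near $p$, we have $q_+(Ef)\le Cw^2\|f\|^2$. Let $E_+$ and
$\Lambda_+$ be the extension operator and the Dirichlet-to-Neumann form of
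$\dd+q_+$. It follows that
\[
\|E_+f-Ef\|_{H^1}\le Cw\|f\|,\qquad \|\Lambda_+-\Lambda^D_\lambda\|\le Cw^2 .
\]
The trace embedding into $L^4$ gives $\|\vartheta\|\le Cw^{-1/4}$. Consequently
$\vartheta E_+\to e_p$ in norm as $w\to0$, and the number
$g=\sup_{u\in H_0}\vartheta(u)^2/(\dd+q_+)(u)$ satisfies $0<g\le Cw^{-1/2}$. The
formula for a perturbation of rank one yields
\begin{equation}\label{krein}
\Lambda^X_\lambda=\Lambda_+-\frac{\vartheta E_+\otimes\vartheta E_+}{\tau^{-1}-g}.
\end{equation}

Let $d$ vary in the interval $|kd-\pi/2|\le w^{1/4}$. The denominator
$\cot(kd)/(wk)-g$ is continuous in $d$, and at the endpoints it has opposite signs
and size of order $w^{-3/4}$. We can therefore choose $d$, with $\cos kd\ne0$, so
that the denominator tends to $\beta$ as $w\to0$. Formula \eqref{krein} also holds
with $\lambda'\in\E$ in place of $\lambda$. In that case $\tau=O(w)$, so its last
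term is $O(w)$. This proves the claim.

\subsection{Several grooves}

Let $p_1,\dots,p_P$ be distinct points near $p$ on the diameter. Let $G$ be the
Green function of $\dd$ on $H_0$. Let $M$ be any invertible symmetric matrix with
$M_{\alpha\alpha'}=-G(p_\alpha,p_{\alpha'})$ for $\alpha\ne\alpha'$. We claim that
the form
\begin{equation}\label{many}
\Lambda_\lambda^D-\sum_{\alpha,\alpha'}(M^{-1})_{\alpha\alpha'}\,
e_{p_\alpha}\otimes e_{p_{\alpha'}}
\end{equation}
is attainable.

Apply the previous subsection in small disjoint half-discs $D_\alpha\subset D$
centred at $p_\alpha$. The limit problem in $D$ has the form
$\dd-\sum\beta_\alpha^{-1}\tilde e_\alpha\otimes\tilde e_\alpha$. Here
$\tilde e_\alpha(u)$ is the value at $p_\alpha$ of the solution in $D_\alpha$ which
agrees with $u$ on the arc of $D_\alpha$. In particular
$\tilde e_\alpha(Ef)=e_{p_\alpha}(f)$.

Define $G_\alpha\in H_0$ by $\dd(G_\alpha,\cdot)=\tilde e_\alpha$ on $H_0$. This
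function is $G(\cdot,p_\alpha)$ minus the Green function of $D_\alpha$ extended by
zero. Hence $\tilde e_\alpha(G_{\alpha'})=G(p_\alpha,p_{\alpha'})$ for
$\alpha\neq\alpha'$. Elimination of $H_0$ now gives \eqref{many} with
$M=\operatorname{diag}(\beta_\alpha)-(\tilde e_\alpha(G_{\alpha'}))$. When $M$ is
invertible, the limit form is nondegenerate on $H_0$, so this elimination is
continuous under the passage to the limit. The $\beta_\alpha$ are arbitrary nonzero
numbers, and attainable forms are a closed set. Thus the diagonal of $M$ is
arbitrary.

\subsection{A cluster of grooves}

The functionals $f\mapsto\partial_1^j(Ef)(p)$, $j\ge0$, span a dense subspace.
Indeed, if they all vanish at $f$, then $Ef$ has zero Cauchy data on the diameter
and $f=0$. So we may assume that
\[
\gamma\ne0,\qquad e(f)=\sum_{j=0}^n\xi_j\,\partial_1^j(Ef)(p),\qquad
n\ge1,\quad\xi_n\ne0 .
\]
Take $P=n+1$, $\theta_\alpha=(2\alpha-1)\pi/(2P)$, $y_\alpha=\cos\theta_\alpha$ and
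$p_\alpha=p+ty_\alpha$, where $t\to+0$. Define $s=s(t)\in\R^P$ by the Vandermonde
system
\[
\sum_\alpha s_\alpha y_\alpha^j/j!=t^{n-j}\xi_j,\qquad 0\le j\le n .
\]
By Taylor's formula,
\begin{equation}\label{taylor}
t^{-n}\sum_\alpha s_\alpha e_{p_\alpha}\to e\quad\text{in norm.}
\end{equation}
The limit $s(0)\neq0$ annihilates the polynomials of degree less than $n$ on the
nodes. Hence it is a multiple of the vector $(\cos n\theta_\alpha)$, whose entries
$\pm\sin\theta_\alpha$ are all nonzero. Let $M_0$ be the symmetric matrix with
off-diagonal entries $-G(p_\alpha,p_{\alpha'})$ whose diagonal is fixed by $M_0s=0$.

Put $\phi(\theta)=-\ln|2\sin(\theta/2)|$ for $\theta\notin2\pi\mathbb Z$, and
$\phi=0$ on $2\pi\mathbb Z$. The matrix
$\Phi_{\alpha\alpha'}=\phi(\theta_\alpha-\theta_{\alpha'})
+\phi(\theta_\alpha+\theta_{\alpha'})$ has off-diagonal entries
$-\ln(2|y_\alpha-y_{\alpha'}|)$. Its eigenvectors are $(\cos j\theta_\alpha)_\alpha$,
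$0\le j\le n$, and its eigenvalues are
\[
\Phi_j=\sum_{i=0}^{2P-1}\phi(\pi i/P)\cos(\pi ij/P).
\]
Insert the Abel means of $\phi(\theta)=\sum_{l\ge1}l^{-1}\cos l\theta$. The term
$i=0$ does not depend on $j$ and cancels in differences. For $1\le j<n$ we get
\begin{equation}\label{gap}
\Phi_j-\Phi_n=P\sum_{i\ge0}\Big(\frac1{2Pi+j}+\frac1{2Pi+2P-j}
-\frac1{2Pi+n}-\frac1{2Pi+2P-n}\Big)>0,
\end{equation}
since each bracket is positive.

On the diameter, $G(z,z')+\pi^{-1}\ln|z-z'|$ is continuous near $(p,p)$. Thus
\[
G(p_\alpha,p_{\alpha'})=\ell_t+\pi^{-1}\Phi_{\alpha\alpha'}+o(1)\quad
(\alpha\ne\alpha'),\qquad \ell_t=\pi^{-1}|\ln t|+\mathrm{const}.
\]
Let $\one=(1,\dots,1)^\top$. We have $\ell_t\one^\top s=O(t|\ln t|)$, and $s(0)$ has
no zero entries. The equation $M_0s=0$ therefore determines the limit of the
diagonal as well, and
\begin{equation}\label{M0}
M_0=-\ell_t\one\one^\top-\pi^{-1}(\Phi-\Phi_nI)+o(1).
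\end{equation}

Finally take $M=M_0+\sigma I$ with $\sigma=-t^{2n}/(\gamma|s|^2)$. Write
$s^\perp$ as the orthogonal sum of the line through the projection of $\one$ and its
complement. On that line $M$ has the entry $-P\ell_t+O(1)$. The other blocks are
bounded, and by \eqref{gap} and \eqref{M0} the block on the complement tends to an
invertible limit. Block inversion gives
\[
M^{-1}=-\gamma t^{-2n}ss^\top+M',\qquad M'=O(1),\qquad M'\one\to0 .
\]
All the $e_{p_\alpha}$ tend to $e_p$, so the contribution of $M'$ to \eqref{many}
tends to zero. By \eqref{taylor}, the forms \eqref{many} tend to
$\Lambda^D_\lambda+\gamma e\otimes e$. Proposition~\ref{grooves} is proved. \qed

\section{The absence of other eigenvalues}\label{s6}

This section concerns the Neumann problem. Write $U(\Omega,\lambda)$ for
$U_\lambda(a_\lambda)$. Let $U^+(\Omega,\lambda)$ be defined in the same way, but
with $u_n^\pm=0$ required only for $\pi^2n^2<\lambda$. The two spaces can differ
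only at a threshold, where $U^+$ may contain standing waves. Eigenvalues can emerge
from such waves, as they do in \cite{CDN}, so we must remove them too. Note that
$U\subset U^+\subset V_\lambda(a_\lambda)$.

\subsection{Stability of the point spectrum}

Fix $T>0$ and $d<\pi/(2\sqrt T)$. An \emph{$\eta$-perturbation} of an admissible
$\Omega$ is obtained by a deformation $h$ with $\|h\|_{C^1}<\eta$ and by attaching,
to straight parts of the wall, at most countably many new grooves of depth at most
$d$ and total width less than $\eta$. On the union $\mathcal G$ of these grooves,
the one-dimensional Poincar\'e inequality gives
\begin{equation}\label{poinc}
\|u\|_{L^2(\mathcal G)}\le\frac{2d}{\pi}\|\nabla u\|_{L^2(\mathcal G)}
+d^{1/2}\|u\|_{L^2(\text{mouths})}.
\end{equation}

\begin{lemma}\label{compact}
Let $\Omega^s$ be $\eta_s$-perturbations of $\Omega$, with $\eta_s\to0$.

{\rm(a)} Let $\lambda_s\in(0,T]$, $\lambda_s\to\lambda$, and let
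$u_s\in U^+(\Omega^s,\lambda_s)$ have unit $H^1$-norm. Then $\lambda>0$. Along a
subsequence, the $H^1$-norm of $u_s$ in the new grooves tends to zero, and its
pull-back to $\Omega(L)$ converges in $H$ to an element of $U^+(\Omega,\lambda)$.

{\rm(b)} Let $\lambda\le T$, $U^+(\Omega,\lambda)=U(\Omega,\lambda)$ and
$m_{\Omega^s}(\lambda)\ge m_\Omega(\lambda)$. Then for large $s$ the spaces
$U^+(\Omega^s,\lambda)$ and $U(\Omega^s,\lambda)$ coincide and have dimension
$m_\Omega(\lambda)$. Moreover, no sequence as in {\rm(a)} has $\lambda_s\to\lambda$
with $\lambda_s\ne\lambda$.

{\rm(c)} Let $U^+(\Omega,\cdot)=U(\Omega,\cdot)$ on $(0,T]$. There is $\eta>0$ such
that every $\eta$-perturbation $\Omega'$ with $m_{\Omega'}\ge m_\Omega$ on $(0,T]$
satisfies $m_{\Omega'}=m_\Omega$ on $(0,T]$.
\end{lemma}

\begin{proof}
(a) Let $u$ be a weak limit in $H$. Take a test function smooth in
$\overline{\Omega(L)}$ and extend it into the new grooves independently of $x_2$.
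Its $H^1$-norm there tends to zero. Hence $a_\lambda(u,\cdot)=0$. Testing with $u_s$
itself, we then obtain
\[
a_\lambda(u_s-u,u_s-u)+\int_{\mathcal G_s}(|\nabla u_s|^2-\lambda_su_s^2)\,dx=o(1).
\]
The first term is at least $c\|u_s-u\|_H^2-o(1)$. The traces of $u_s$ on the wall
are bounded in $L^4$, so their $L^2$-norms on the mouths tend to zero. By
\eqref{poinc} and $T(2d/\pi)^2<1$, the second term is at least
$c\|u_s\|^2_{H^1(\mathcal G_s)}-o(1)$. This proves the strong convergence. The
constraints with $\pi^2n^2<\lambda$ pass to the limit, and so does $u_0^\pm=0$. If
$\lambda=0$, then $u$ is a constant with $u_0^\pm=0$, which contradicts $\|u\|=1$.

(b) By (a), orthonormal systems in $U^+(\Omega^s,\lambda)$ have orthonormal limits
in $U(\Omega,\lambda)$. This gives the first assertion. It also shows that, along a
subsequence, every element of $U(\Omega,\lambda)$ is a limit of elements of
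$U(\Omega^s,\lambda)$. Now let $u_s\to u$ as in (a), with $\lambda_s\neq\lambda$, and
choose $v_s\in U(\Omega^s,\lambda)$ with $v_s\to u$. In $\Omega^s$ both
$a_\lambda(u_s,v_s)$ and $a_{\lambda_s}(u_s,v_s)$ vanish. Subtracting and dividing by
$\lambda_s-\lambda$, we find
\[
(u_s,v_s)_{\Omega^s(L)}+\sum_{\pm}\sum_{\pi^2n^2>\lambda}
\frac{(u_s)_n^\pm(v_s)_n^\pm}{\kappa_n(\lambda)+\kappa_n(\lambda_s)}=0 .
\]
The left side has a positive limit, a contradiction.

(c) This follows from (a) and (b) by contradiction, since $\Omega$ has finitely many
eigenvalues in $(0,T]$.
\end{proof}

\subsection{Removal of unwanted eigenvalues}

\begin{lemma}\label{remove}
Let $\Omega$ be admissible and let $\E\subset(0,T]$ be finite. There are
$h\in C_c^\infty(0,r)$, arbitrarily small in any given $C^j$-norm, such that
$m_{\Omega^h}=m_\Omega$ on $\E$, $m_{\Omega^h}=0$ on $(0,T]\setminus\E$, and
$U^+(\Omega^h,\cdot)=U(\Omega^h,\cdot)$ on $(0,T]$.
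\end{lemma}

\begin{proof}
\emph{Thresholds.} Put $U_\mu'=U(\Omega,\mu)$ for $\mu\in\E$, and $U'_\mu=\{0\}$ for
the thresholds $\mu\in(0,T]\setminus\E$. For each of these $\mu$ choose a
nonnegative form $\beta_\mu$ on $V_\mu(a_\mu)$ with kernel $U'_\mu$. Let $h(t)$ be
the curve of Proposition~\ref{stab}(ii) which preserves the multiplicities on $\E$.

We claim that $\dim U^+(\Omega^{h(t)},\mu)\le\dim U_\mu'$ for small $t\ne0$.
Otherwise there are unit vectors $u_t$ in these spaces, orthogonal to $U'_\mu$,
which converge along a sequence $t\to0$ to some $u\in U^+(\Omega,\mu)$. Since
$a_\mu(\cdot,u)=0$, we have $q_\mu(h(t))(u_t,u)=0$. Dividing by $t$ gives
$\beta_\mu(u,u)=0$ in the limit, which is impossible.

After this deformation we may assume that $U^+=U$ on $(0,T]$ and that no threshold
in $(0,T]\setminus\E$ is an eigenvalue.

\emph{Other points.} Let $\mu$ run over the finitely many eigenvalues in
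$(0,T]\setminus\E$. The form $a_\lambda$ is differentiable at $\lambda=\mu$, and
$c_\mu=-\partial_\lambda a_\lambda|_{\lambda=\mu}$ is a scalar product on
$V=V_\mu(a_\mu)$. By \eqref{index}, $U(\Omega,\mu)\ne V$. So $V$ has a
$c_\mu$-orthonormal basis with no vector in $U(\Omega,\mu)$. Let $\beta_\mu$ be
diagonal in this basis, with distinct entries. Take $\beta=0$ at the points of $\E$,
and let $h(t)$ be the corresponding curve which preserves the multiplicities on
$\E$.

Suppose that, for a sequence $t\to0$, $t\neq0$, there are unit vectors
$u_t\in U^+(\Omega^{h(t)},\lambda_t)$ with $\lambda_t\in(0,T]\setminus\E$. By
Lemma~\ref{compact}(a) we may assume $\lambda_t\to\mu$ and
$u_t\to u\in U(\Omega,\mu)$. By Lemma~\ref{compact}(b), $\mu\notin\E$, so $\mu$ is
one of the eigenvalues just considered. For $v\in V$ we have $a_\mu(u_t,v)=0$, and
therefore
\[
0=(a_{\lambda_t}-a_\mu+q_{\lambda_t}(h(t)))(u_t,v)
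=-(\lambda_t-\mu)\big(c_\mu(u,v)+o(1)\big)+t\big(\beta_\mu(u,v)+o(1)\big).
\]
The choice $v=u$ shows that $(\lambda_t-\mu)/t$ has a finite limit. Thus $u$ is an
eigenvector of $\beta_\mu$ relative to $c_\mu$, contrary to the construction. At the
points of $\E$ the equality $U^+=U$ persists by Lemma~\ref{compact}(b).
\end{proof}

\subsection{Proof of Theorem \ref{thmN}}

The converse assertion follows from Proposition~\ref{criterion}. For the direct
one, we extend a finite sequence to an infinite one by adding points with $m_j=0$.
Choose numbers $d_j$ with
\[
\frac{\pi}{2\sqrt{\lambda_{j+1}}}<d_j<\frac{\pi}{2\sqrt{\lambda_j}},
\]
and disjoint intervals $I_j\subset(\delta/2,\delta)$ which accumulate at one point
only. All deformations are supported in $(0,\delta/4)$. We construct admissible
waveguides $\Omega_j$ with the following property.
\begin{quote}
In $(0,\lambda_{j+1}]$ the eigenvalues of $\Omega_j$ are exactly
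$\lambda_1,\dots,\lambda_j$, with multiplicities $m_1,\dots,m_j$, and $U^+=U$ on this
interval.
\end{quote}

Lemma~\ref{remove}, applied to $\Omega_*$, gives $\Omega_0$. Suppose $\Omega_{j-1}$
is constructed, and take $m_j$ disjoint half-discs over $I_j$. Applying
Lemma~\ref{rankone} $m_j$ times, we obtain a model $a$ at $\lambda_j$ with
$\dim U_{\lambda_j}(a)=m_j$. At $\lambda_i$, $i<j$, take the models $a_{\lambda_i}$.
By Proposition~\ref{grooves}, grooves in $I_j$ approximate all $j$ models
simultaneously, as closely as we wish. By \eqref{modified} and
Proposition~\ref{stab}(i), a small deformation then makes the multiplicities at
$\lambda_1,\dots,\lambda_j$ exactly $m_1,\dots,m_j$. Lemma~\ref{remove} with
$T=\lambda_{j+1}$ completes step $j$.

Let $\eta_j$ be given by Lemma~\ref{compact}(c) for $\Omega_j$, $T=\lambda_j$ and
$d=d_j$. At step $j$ we keep the sum of the total width of the new grooves and the
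$C^j$-norm of the new deformation below $2^{-j}\min(\eta_0,\dots,\eta_{j-1})$, where
$\eta_0>0$ is a small fixed number. For $j\ge2$ we also keep the depths below
$d_{j-1}$.

Let $\Omega$ be obtained by making all the deformations and attaching all the
grooves. The deformations sum to a smooth function which is flat at $O$, and
$d_j\to0$. Thus $\Omega$ has the stated geometry when $\eta_0$ and the initial
triangle are small. On the grooves $\mathcal G_i$ attached after step $i$,
\eqref{poinc} gives
\begin{equation}\label{tail}
\|u\|_{L^2(\mathcal G_i)}\le Cd_i^{1/2}\|u\|_{H^1}.
\end{equation}
The rest of $\Omega(L)$ is a Lipschitz domain, so $\Omega$ has the Rellich property.

Fix $i$. For $j\ge i$ take $L^2$-orthonormal bases of $U(\Omega_j,\lambda_i)$; they
are bounded in $H^1$. The deformations made after step $j$ tend to the identity in
$C^1$, and they carry the $\Omega_j$ onto an increasing sequence of subdomains which
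exhausts $\Omega$. A diagonal subsequence of the transported bases converges weakly
in $H^1$ on the truncation of each subdomain. By \eqref{tail} the limits are
orthonormal in $L^2(\Omega(L))$. They belong to $U(\Omega,\lambda_i)$, because the
$H^1$-norm of a fixed test function on $\mathcal G_j$ tends to zero. Hence
$m_\Omega(\lambda_i)\ge m_i$.

For every $j$, the domain $\Omega$ is an $\eta_j$-perturbation of $\Omega_j$.
Lemma~\ref{compact}(c) shows that $m_\Omega=m_{\Omega_j}$ on $(0,\lambda_j]$. Since
$\lambda_j\to\infty$, the theorem follows. \qed

\section{The Dirichlet boundary condition}\label{s7}

To prove Proposition~\ref{cavity} we join $R$ to the wall by many thin paths, whose
ends lie very close to one another. A mode of $R$ with longitudinal index $n_j$ then
acts on the strip as a multipole of order $n_j-1\ge K(\mu_j)$. Small corrections of
the lower multipoles cancel its radiation. We show that the widths of the windows
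along the paths provide these corrections for all $j$ at once.

\subsection{Transmission through a cell}

Let $C$ be a polygon, and let $z\ne z'$ be interior points of its sides. We denote
by $P_C(z,z';\lambda)$ the inward normal derivative at $z$ of the Poisson kernel of
$-\Delta-\lambda$ with pole $z'$. We need this quantity in two cases.

For a square of side $\rho$ and the midpoints of opposite sides, separation of
variables gives
\[
P_C=\rho^{-2}g(\rho^2\lambda),\qquad
g(\zeta)=2\sum_{n\text{ odd}}\frac{\chi_n}{\sinh\chi_n},\qquad
\chi_n^2=\pi^2n^2-\zeta .
\]
Since $\chi/\sinh\chi=\prod_{i\ge1}(1+\chi^2/\pi^2i^2)^{-1}$, all Taylor
coefficients of $g$ at zero are positive. By the Vandermonde determinant, the
functions $\rho\mapsto g(\rho^2\mu_j)$ are linearly independent on every interval
$(0,\rho_0)$. So there are arbitrarily small $\rho_1,\dots,\rho_N$ with
\begin{equation}\label{detg}
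\det\big(g(\rho_q^2\mu_j)\big)_{q,j=1}^N\neq0 .
\end{equation}

For a cell of small area we use the theorem of Cranston and McConnell \cite{CM}.
There is an absolute constant $c_0$ such that, for every planar domain $C$ of finite
area and every positive harmonic function $H_C$ in it, the Dirichlet Green operator
satisfies $\mathbf G H_C\le c_0|C|H_C$. Take for $H_C$ the harmonic Poisson kernel
with pole $z'$. The Poisson kernel of $-\Delta-\lambda$ is
$\sum_{n\ge0}\lambda^n\mathbf G^nH_C$. Therefore, if $c_0\lambda|C|<1$,
\begin{equation}\label{thin}
1\le\frac{P_C(z,z';\lambda)}{P_C(z,z';0)}\le\frac1{1-c_0\lambda|C|}.
\end{equation}

\subsection{Choice of the paths and of their weights}

Put $K_j=K(\mu_j)$ and $V_j=V_{\mu_j}(a_{\mu_j})$, so that $\dim V_j=K_j$. By unique
continuation, the map $v\mapsto\partial_2v(\cdot,0)|_I$ is injective on $V_j$, and
its values are analytic functions. Choose $p\in I$ at which none of the $N$
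corresponding Wronskians vanishes. Then $V_j$ has a basis $v_{j,i}$, $0\le i<K_j$,
with
\begin{equation}\label{jets}
\partial_2v_{j,i}(p+\tau,0)=\tau^i+O(\tau^{K_j}).
\end{equation}

Let $M=\max n_j$. For $q=1,\dots,N$ let $A_q$ index the $2^qM$ nodes
\[
\theta_\alpha=\frac{(2i-1)\pi}{2^{q+1}M},\qquad i=1,\dots,2^qM .
\]
These $N$ sets of nodes are disjoint. Let $x_\alpha$ be the point of the upper side
of $R$ at distance $\ell\theta_\alpha/\pi$ from its left end. If $\varphi_j$ is the
normalized eigenfunction of $R$ for $\mu_j$, its inward normal derivative
$\varphi_j'(x_\alpha)$ is a nonzero constant times $\sin n_j\theta_\alpha$.

For $\alpha\in A_q$ place on $R$ a square $Q_\alpha$ of side $\rho_q$, with
$x_\alpha$ as the midpoint of its base. The $\rho_q$ satisfy \eqref{detg} and are so
small that the closed squares are disjoint and lie in $Z$. Put
$p_\alpha=p-\eta\cos\theta_\alpha$. The points $p_\alpha$ are in the same order as
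the $x_\alpha$. So we can join the midpoint of the upper side of each $Q_\alpha$ to
$p_\alpha$ by a polygonal corridor $T_\alpha\subset Z$, the corridors being disjoint
from one another and from $R$ and the squares. Each corridor shares short horizontal
segments with $Q_\alpha$ and with the wall, and its area is as small as we wish. The
squares and corridors are so small that their first eigenvalues exceed all the
$\mu_j$ and all points of $\E$.

Write $P_{Q_\alpha}$ and $P_{T_\alpha}$ for the quantities $P_C$ between the two ends
of these cells. For weights $\gamma_\alpha>0$ put
\begin{equation}\label{sources}
s_{j\alpha}=\gamma_\alpha\,P_{Q_\alpha}(\mu_j)\,P_{T_\alpha}(\mu_j)\,
\varphi_j'(x_\alpha).
\end{equation}

\begin{lemma}\label{weights}
If $\eta$ and the areas $|T_\alpha|$ are small enough, there are weights
$\gamma_\alpha>0$ such that $\sum_\alpha s_{j\alpha}\,\partial_2v(p_\alpha,0)=0$ for
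all $j$ and all $v\in V_j$.
\end{lemma}

\begin{proof}
Use the unknowns $b_\alpha=\gamma_\alpha\rho_q^{-2}P_{T_\alpha}(0)$, $\alpha\in A_q$,
and divide the equation for $v_{j,i}$ by $(-\eta)^i$. By \eqref{thin} and
\eqref{jets}, as $\eta$ and the areas tend to zero the linear system tends to
\begin{equation}\label{limsys}
\sum_q g(\rho_q^2\mu_j)\sum_{\alpha\in A_q}
b_\alpha\sin(n_j\theta_\alpha)\cos^i\theta_\alpha=0,\qquad
1\le j\le N,\quad 0\le i<K_j .
\end{equation}
It suffices to show that \eqref{limsys} has a positive solution and linearly
independent rows. A nearby system then has a nearby solution.

Take $b_\alpha=\sin\theta_\alpha$. The function $\sin\theta\cos^i\theta$ is a sine
polynomial of degree $i+1\le K_j<n_j$, so it is orthogonal to $\sin n_j\theta$ on
$(0,\pi)$. The product of the two is a cosine polynomial of degree less than $2M$,
for which the midpoint rule with nodes $A_q$ is exact. Thus every inner sum in
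\eqref{limsys} vanishes.

A dependence between the rows means that there are polynomials $\Pi_j$ of degree
less than $K_j$ such that, for every $q$, the function
\[
\sum_jg(\rho_q^2\mu_j)\sin(n_j\theta)\,\Pi_j(\cos\theta)
\]
vanishes at the nodes $A_q$. It is a sine polynomial of degree less than $2M$ with at
least $2M$ zeros in $(0,\pi)$, so it vanishes identically. By \eqref{detg}, all the
$\Pi_j$ are zero.
\end{proof}

Fix the cells and the weights. Take a half-disc $D$ centred at $p$, with diameter in
$I$ and containing the ends of the corridors. Define
\[
e_j(f)=\sum_\alpha s_{j\alpha}\,\partial_2(Ef)(p_\alpha,0),
\]
where $E$ is the extension operator at $\lambda=\mu_j$. This functional is nonzero.
Otherwise a nontrivial combination of the Poisson kernels of $D$ with poles
$p_\alpha$ would have zero Cauchy data on $\Gamma$. By Lemma~\ref{weights}, $e_j$
vanishes on $V_j$. Hence $e_j=a_{\mu_j}(w_j,\cdot)$ with a unique $w_j\in H_{\mu_j}$.

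We can choose the radius of $D$ so that $c_j=e_j(w_j)\ne0$ for all $j$. To see this,
omit the index $j$, let $D'\supset D$ be a larger concentric half-disc, and mark its
objects with primes. Define $u\in H^1_0(D')$ by $a(u,\cdot)=e$ on $H^1_0(D')$; then
$u\ne0$. The functionals $e$ and $e'$ agree on solutions in $D'$, and $e'$ vanishes
on $H_0^1(D')$. Therefore $a(u,\cdot)=e-e'$ on $H$. Thus $w=w'+u$ and
$c=c'+a(u,u)>c'$. So each $c_j$ vanishes for at most one radius.

By Lemma~\ref{rankone}, the models
\begin{equation}\label{Dmodel}
a^j=a_{\mu_j}-c_j^{-1}e_j\otimes e_j
\end{equation}
satisfy $\dim U_{\mu_j}(a^j)=1$.

\subsection{Asymptotics for small windows}

On each path open three windows: between $R$ and $Q_\alpha$, between $Q_\alpha$ and
$T_\alpha$, and between $T_\alpha$ and $D$. They are centred at the points chosen
above, and their half-lengths are $\varepsilon$, $\varepsilon$ and
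$\varepsilon\sqrt{\gamma_\alpha}$. Let $X_\varepsilon$ be the union of the cells $R$,
$Q_\alpha$, $T_\alpha$, $D$ and the windows, and let $X_0$ be the disjoint union of
the cells.

The spaces $H_0^1(X_\varepsilon)$ decrease to $H^1_0(X_0)$ as $\varepsilon\to0$. By
compactness, the Dirichlet eigenvalues of $X_\varepsilon$ converge to those of $X_0$.
Fix $j$ and omit it from the notation. Then $X_\varepsilon$ has a simple eigenvalue
$\mu^\varepsilon\to\mu$, isolated uniformly in $\varepsilon$, with a normalized
eigenfunction $\varphi^\varepsilon\to\varphi$ in $H^1$.

Rescale each window to $(-1,1)$. Traces on the windows then belong to
$\widetilde H^{1/2}(-1,1)$, with the scalar product
$\hh(f,f')=((-\partial^2)^{1/2}f,f')_{\R}$. This is the Dirichlet-to-Neumann form of
the half-plane, and it is invariant under scaling. Put
$\langle f\rangle=\int_{-1}^1f$. The function $f_*(\tau)=\frac12\sqrt{1-\tau^2}$
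satisfies
\[
2\hh(f_*,\cdot)=\langle\cdot\rangle,\qquad\langle f_*\rangle=\pi/4 .
\]
On a flat side of a cell $C$, the kernel of the Dirichlet-to-Neumann operator differs
from that of the half-plane by a term with at most a logarithmic singularity. Away
from the diagonal it is the smooth function $-P_C$. So the Dirichlet-to-Neumann form
of $C$ is $\hh+o(1)$ on a single window. Between two different windows of
half-lengths $\varepsilon_1,\varepsilon_2$ it is
\[
-\varepsilon_1\varepsilon_2
\big(P_C\,\langle\cdot\rangle\otimes\langle\cdot\rangle+o(1)\big).
\]
The errors are in the operator norm. The same description holds for $R$ if we use
its Green function with the pole at $\mu$ removed. In $R$, the function
$\varphi^\varepsilon$ is the corresponding reduced Poisson integral of its traces
plus $z_\varepsilon\varphi$, where $z_\varepsilon\to1$.

Let $f_{1\alpha},f_{2\alpha},f_{3\alpha}$ be the traces of $\varphi^\varepsilon$ on
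the three windows of the path $\alpha$, and let
$\|f_i\|=\max_\alpha\|f_{i\alpha}\|$. Continuity of the normal derivative across the
windows gives
\begin{align*}
2\hh(f_{1\alpha},\cdot)&=\varepsilon\,\varphi'(x_\alpha)\langle\cdot\rangle
+o(\varepsilon)+o(\|f_1\|)+O(\varepsilon^2\|f_2\|),\\
2\hh(f_{2\alpha},\cdot)&=\varepsilon^2P_{Q_\alpha}\langle f_{1\alpha}\rangle
\langle\cdot\rangle+o(\varepsilon^2\|f_1\|)+o(\|f_2\|)+O(\varepsilon^2\|f_3\|),\\
2\hh(f_{3\alpha},\cdot)&=\varepsilon^2\sqrt{\gamma_\alpha}\,P_{T_\alpha}
\langle f_{2\alpha}\rangle\langle\cdot\rangle+o(\varepsilon^2\|f_2\|)+o(\|f_3\|).
\end{align*}
Read from the bottom up, these relations give $\|f_3\|\le C\varepsilon^2\|f_2\|$,
$\|f_2\|\le C\varepsilon^2\|f_1\|$ and $\|f_1\|\le C\varepsilon$. Read from the top
down, they then give the leading terms. With the notation \eqref{sources},
\begin{equation}\label{f3}
f_{3\alpha}=(\pi/4)^2\varepsilon^5\gamma_\alpha^{-1/2}s_{\alpha}f_*+o(\varepsilon^5).
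\end{equation}

We now compute $\Lambda_\lambda^{X_\varepsilon}$. Write a function on $X_\varepsilon$
as $Ef+u_0$, where $Ef$ is extended by zero outside $D$ and
$u_0\in H_0^1(X_\varepsilon)$. By Green's formula, the cross term of
$\int(|\nabla u|^2-\lambda u^2)$ is $2J(f,u_0)$, where
\[
J(f,u_0)=-\sum_\alpha\int_{\text{third window of }\alpha}
\partial_2(Ef)\,u_0\,dx_1,\qquad\|J\|\le C\varepsilon .
\]
Eliminate $u_0$ by the spectral theorem for $X_\varepsilon$. A point
$\lambda\in\E$ is not an eigenvalue of $X_0$, so there
\begin{equation}\label{invisible}
\Lambda_\lambda^{X_\varepsilon}=\Lambda_\lambda^D+O(\varepsilon^2).
\end{equation}
For $\lambda\ne\mu^\varepsilon$ near $\mu$ we obtain
\[
\Lambda_\lambda^{X_\varepsilon}=\Lambda_\lambda^D
-\frac{J(\cdot,\varphi^\varepsilon)\otimes J(\cdot,\varphi^\varepsilon)}
{\mu^\varepsilon-\lambda}+O(\varepsilon^2).
\]
By \eqref{f3}, $J(\cdot,\varphi^\varepsilon)=-(\pi/4)^3\varepsilon^6(e+o(1))$ as
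$\varepsilon\to0$ and $\lambda\to\mu$. Restoring the index, we choose
\[
\lambda_j'=\mu_j^\varepsilon-c_j(\pi/4)^6\varepsilon^{12}.
\]
Then $\lambda_j'\to\mu_j$, and the forms
$a_{\lambda_j'}+\Lambda^{X_\varepsilon}_{\lambda_j'}-\Lambda^D_{\lambda_j'}$ converge
in norm to the models \eqref{Dmodel}. Also $H_{\lambda_j'}=H_{\mu_j}$ for small
$\varepsilon$, because $\mu_j$ is not a threshold.

Apply Proposition~\ref{stab}(i) to the models \eqref{Dmodel} and to the forms
$a_\lambda$, $\lambda\in\E$, using \eqref{invisible} for the latter. In view of
\eqref{modified}, this proves Proposition~\ref{cavity}. \qed

\subsection{Proof of Theorem \ref{thmD}}

Take $L=8$. Extension by zero embeds $H$ into the form domain of the Laplacian in
$(-L,L)\times(-1,1)$, with the Dirichlet condition on the horizontal sides and the
Neumann condition on the vertical ones. Assertion (i) follows from
Proposition~\ref{criterion}.

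Next we count the usable modes of a rectangle with $\ell\ge3$ and $t<1$. Call a mode
$(n,l)$ \emph{good} if $n\ge3l/t$. Its eigenvalue $\mu$ exceeds $\pi^2$, and
\[
K(\mu)\le2\big(n^2/\ell^2+l^2/t^2\big)^{1/2}\le\tfrac{2\sqrt2}{3}\,n<n .
\]
Let $t\sqrt\lambda\ge3\pi$. The modes with
\[
1\le l\le t\sqrt\lambda/(3\pi),\qquad\sqrt\lambda/\pi\le n\le2\sqrt\lambda/\pi
\]
are good and have $\mu\le5\lambda/9$. Their number is at least
\begin{equation}\label{count}
t\lambda/(12\pi^2)\ge t\lambda/120 .
\end{equation}

Put $\delta_j=2^{1-j}\delta$ and
\[
B_j=(1,5+\delta_j)\times(-\delta_j,0),\qquad Z_j=B_j\setminus\overline{B_{j+1}} .
\]
The $Z_j$ are disjoint L-shaped polygons, and $Z_j$ meets the wall along
$(5+\delta_{j+1},5+\delta_j)$. It contains a closed rectangle $\overline{R_j}$ of
height $t_j=2^{-j-1}\delta$ and of any length $\ell_j\in(3,4)$. Choose increasing
numbers $E_j\to\infty$ such that $t_j\sqrt{E_j}\ge3\pi$ and
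$\omega(\lambda)\ge120/t_j$ for $\lambda\ge E_j$.

Start with $\Omega_0=\Omega_*$. Given $\Omega_{j-1}$, choose $\ell_j$ so that all
eigenvalues of $R_j$ are simple and none is a threshold or an eigenvalue of
$\Omega_{j-1}$. This excludes only countably many values. Apply
Proposition~\ref{cavity} in $Z_j$ to all good eigenvalues of $R_j$ not exceeding
$E_{j+1}$, with $\E$ the set of eigenvalues created at the earlier steps. Make the
new eigenvalues distinct, greater than $\pi^2$, and within distance $1$ of those of
$R_j$. Make the $C^j$-norm of the deformation less than $2^{-j}\eta_0$, with
$\eta_0$ small. This gives $\Omega_j$.

Let $\Omega$ be obtained by making all additions and deformations. Every eigenvalue
$\lambda$ created at some step is an eigenvalue of all later $\Omega_j$. Normalize
the corresponding eigenfunctions in $L^2(\Omega_j(L))$, transport them by the
remaining deformations, and extend them by zero to $\Omega(L)$. They are bounded in
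the space $H$ of $\Omega$, so by compactness they have a nonzero weak limit
$u\in H_\lambda$. Every function in $C_c^\infty(\Omega)$ is supported in the
transported $\Omega_j$ for large $j$. Hence $a_\lambda(u,\cdot)=0$, and $\lambda$ is
an eigenvalue of $\Omega$.

For $E_j\le\lambda\le E_{j+1}$, estimate \eqref{count} shows that step $j$ alone
provides at least $t_j\lambda/120\ge\lambda/\omega(\lambda)$ eigenvalues in
$(\pi^2,\lambda]$. This proves (ii). For (iii), make only the first step, with
$t_1=\delta/4$ and with the good eigenvalues not exceeding the given $\lambda$. \qed

\section{Conclusive remarks}\label{s8}

\subsection{Regularity of the wall}

In Theorem~\ref{thmN} the grooves accumulate at one point when the sequence is
infinite. Some loss of regularity is unavoidable. For a Lipschitz wall,
Proposition~\ref{criterion} and Weyl's law give $N_\Omega(\lambda)=O(\lambda)$,
whereas the theorem permits any growth. The waveguide in Theorem~\ref{thmD}(ii) is
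infinitely connected and has slits. We do not determine the largest possible growth
of $N_\Omega$ for a single waveguide with smooth walls.

\subsection{The endpoint of the Weyl bound}

By Theorem~\ref{thmD}(i) and (iii), for a fixed box the maximum of
$N_\Omega(\lambda)$ over all quantum waveguides has the exact order $\lambda$. By
(ii), a single waveguide approaches this order up to an arbitrarily slowly growing
factor. We do not know whether $\limsup N_\Omega(\lambda)/\lambda$ can be positive
for a planar quantum waveguide. Our construction spends a new part of a finite area
on each range of $\lambda$, and so it does not reach this endpoint.

\end{document}
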